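\documentclass[reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem*{questionD}{Question D}
\numberwithin{equation}{section}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\QQ}{\mathbb{Q}}

\begin{document}

\title{On character conductors and monomial characters\\ of Sylow $p$-subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract}\par\smallskip
\noindent
Let $\chi$ be an irreducible character of a finite $p$-solvable group, let $P$ be a Sylow $p$-subgroup, and let $p^f>1$ be the $p$-part of the conductor of $\chi$. Y.~Zhou and H.~Liu recently showed that $|\QQ_{p^f}:\QQ_p(\chi_P)|\leq\chi(1)_p$, which answers a question of I.~M.~Isaacs and G.~Navarro for these groups. We give a short proof. We write $\chi_P$ as an integer combination of monomial characters, and a single congruence then selects a linear character that yields the bound.

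\medskip
\noindent\textit{Keywords:}\quad Conductors, fields of values, monomial characters, $p$-solvable groups.\par
\noindent\textit{MSC2020:}\quad 20C15, 20D20

\section{Introduction}

Throughout, groups are finite, $p$ is a prime, and $n_p$ is the $p$-part of a positive integer $n$. We put $\QQ_n=\QQ(e^{2\pi i/n})$. Given a character $\chi$ and a field $F\subseteq\mathbb{C}$, adjoining the values of $\chi$ to $F$ gives the field $F(\chi)$. The least $n$ with $\QQ(\chi)\subseteq\QQ_n$ is the conductor $c(\chi)$. Since $\QQ_a\cap\QQ_b=\QQ_{\gcd(a,b)}$, it divides every $n$ with this property. Subscripts on characters denote restriction, superscripts denote induction, and $o(\lambda)$ is the order of a linear character $\lambda$.

In 2021, G.~Navarro and P.~H.~Tiep \cite{NT} conjectured that $\QQ_p(\chi_P)=\QQ_{p^f}$ whenever $\chi\in\Irr(G)$ has degree prime to $p$, $P\in\Syl_p(G)$, and $c(\chi)_p=p^f>1$. In 2024, I.~M.~Isaacs and G.~Navarro \cite{IN} confirmed this for $p$-solvable groups and asked about characters of arbitrary degree; see also \cite[Section~5]{Hung}.

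\begin{questionD}
For $\chi\in\Irr(G)$ and $P\in\Syl_p(G)$ with $c(\chi)_p=p^f>1$, must the degree $|\QQ_{p^f}:\QQ_p(\chi_P)|$ be at most $\chi(1)_p$?
\end{questionD}

In 2026, N.~N.~Hung, G.~Navarro, and P.~H.~Tiep \cite[Theorem~D]{HNT} obtained the weaker bound $|\QQ_{p^f}(\chi):\QQ_p(\chi)|\leq\chi(1)_p$ for $p$-solvable groups. Y.~Zhou and H.~Liu then settled Question~D for these groups \cite[Theorem~A]{ZL}. Our purpose is to give a simpler proof of their theorem.

\begin{theoremA}[Zhou and Liu]
Suppose that $G$ is $p$-solvable, $P\in\Syl_p(G)$, and $\chi\in\Irr(G)$. If $c(\chi)_p=p^f$ with $f\geq1$, then
\[
  |\QQ_{p^f}:\QQ_p(\chi_P)|\leq\chi(1)_p.
\]
\end{theoremA}

Two ideas are taken from \cite{ZL}, which in turn builds on \cite{IN}. One is to induce $\chi$ from a product of a $p$-special and a $p'$-special character, and to bound the conductor using the first factor. The other is to count the fixed space of a power subgroup of $P$ modulo $p\chi(1)_p$, using Galois orbits and eigenvalues.

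The simplification has two sources. First, by allowing negative coefficients we remove the $p'$-special factor before any counting is done. Only monomial characters remain, so the main technical step of \cite{ZL}, a divisibility theorem for characters induced from the product of a linear and a rational-valued character \cite[Lemma~3.1]{ZL}, is not needed. Second, we choose the power subgroup from the field $\QQ_p(\chi_P)$ rather than from the conductor. One congruence then suffices, with no sorting of constituents by exponent and no separate case for small conductors. In addition, Frobenius reciprocity replaces the second Mackey decomposition of \cite{ZL}. We assume no result of \cite{IN} or \cite{ZL}, only standard material from the books \cite{I1976} and \cite{I2018}.

\section{Selecting a linear character}

D.~Rossi and B.~Sambale \cite{RS} proved that, for $p$-solvable $G$, the restriction $\chi_P$ is a sum of characters induced from subgroups of index $\chi(1)_p$. The following variant keeps track of the conductor. We prove it in Section~3, after deriving Theorem~A from it.

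\begin{thm}\label{thm:monomial}
Suppose that $G$ is $p$-solvable, $P\in\Syl_p(G)$, and $\chi\in\Irr(G)$. Put $q=\chi(1)_p$ and $c=c(\chi)_p$. Then $\chi_P$ is an integer combination of characters $\lambda^P$, where each $\lambda$ is a linear character of a subgroup $U\subseteq P$ such that either
\[
  |P:U|>q,\qquad\text{or}\qquad |P:U|=q\ \text{ and }\ c\mid o(\lambda).
\]
\end{thm}

The rest of the argument for Theorem~A takes place inside $P$.

\begin{lem}\label{lem:select}
Let $\Psi\neq0$ be a character of a $p$-group $P$, and put $q=\Psi(1)_p$ and $F=\QQ_p(\Psi)$. Suppose that $\Psi=\sum_i a_i\lambda_i^P$, where $a_i\in\mathbb{Z}$ and $\lambda_i$ is a linear character of a subgroup $U_i$ with $|P:U_i|\geq q$. Then for some $i$ we have $|P:U_i|=q$ and $|F(\lambda_i):F|\leq q$.
\end{lem}

\begin{proof}
Let $m$ be the largest power of $p$ with $|F\QQ_m:F|\leq q$. Since $\QQ_p\subseteq F$ and $|\QQ_{pq}:\QQ_p|=q$, we have $pq\mid m$. Let $L=\langle x^m\mid x\in P\rangle$, a normal subgroup of $P$. We claim that
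\begin{equation}\label{eq:congruence}
  [\Psi_L,1_L]\equiv\Psi(1)\pmod{pq}.
\end{equation}

The $p$-group $\Gal(\QQ_{p|P|}/F)$ fixes $\Psi$, so $\Psi$ is a sum of characters $\Gamma$, each of which is the sum of one orbit of this group on $\Irr(P)$. It is enough to check \eqref{eq:congruence} with $\Gamma$ in place of $\Psi$. Note that $\Gamma$ is $F$-valued and has $p$-power degree. Its irreducible constituents have the same kernel, so $[\Gamma_L,1_L]$ is $0$ or $\Gamma(1)$ by Clifford's theorem. This settles the case $\Gamma(1)>q$, since then $pq\mid\Gamma(1)$. Suppose that $\Gamma(1)\leq q$, and let $\zeta$ be an eigenvalue of an element $x\in P$ in a representation affording $\Gamma$. As $\Gamma_{\langle x\rangle}$ is $F$-valued, every conjugate of $\zeta$ over $F$ is also an eigenvalue of $x$. Hence $|F(\zeta):F|\leq q$, and $\zeta^m=1$ by the choice of $m$. Thus $L\subseteq\Ker(\Gamma)$, so $[\Gamma_L,1_L]=\Gamma(1)$. The claim follows.

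Since $pq\nmid\Psi(1)$, by \eqref{eq:congruence} there is a pair $(U,\lambda)=(U_i,\lambda_i)$ with $pq\nmid[(\lambda^P)_L,1_L]$. Choose a subgroup $V\supseteq U$ of $P$ with $|P:V|=\min(|P:U|,pq)$. An element of $P$ permutes the cosets of $V$ in cycles whose lengths divide $pq$, and so $L\subseteq V$. Since $L\lhd P$, the character $(\lambda^P)_L$ is a sum of $|P:V|$ conjugates of $(\lambda^V)_L$. Therefore
\[
  [(\lambda^P)_L,1_L]=|P:V|\,[(\lambda^V)_L,1_L].
\]
This number is not divisible by $pq$, so $V=U$ has index $q$ and $[\lambda_L,1_L]\neq0$. Then $\lambda$ is trivial on $L$, so $\lambda(x)^m=1$ for all $x\in U$. We conclude that $|F(\lambda):F|\leq|F\QQ_m:F|\leq q$.
\end{proof}

\begin{proof}[Proof of Theorem~A, assuming Theorem~\ref{thm:monomial}]
Put $c=p^f$ and $F=\QQ_p(\chi_P)$. The values of $\chi_P$ lie in $\QQ_{|P|}\cap\QQ_{c(\chi)}\subseteq\QQ_c$, and $p\mid c$, so $F\subseteq\QQ_c$. Apply Lemma~\ref{lem:select} to the expression for $\chi_P$ in Theorem~\ref{thm:monomial}. We obtain a linear character $\lambda$ with $c\mid o(\lambda)$ and $|F(\lambda):F|\leq\chi(1)_p$. Since $\QQ_c\subseteq\QQ_{o(\lambda)}\subseteq F(\lambda)$, it follows that $|\QQ_c:F|\leq\chi(1)_p$.
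\end{proof}

\section{Proof of Theorem~\ref{thm:monomial}}

Recall that every irreducible character of a $p$-group is induced from a linear character of a subgroup \cite[Corollary~6.14]{I1976}. The next lemma is an elementary relative of the theorem of J.~Ritter \cite{Ritter} and G.~Segal \cite{Segal} on rational representations of $p$-groups.

\begin{lem}\label{lem:rational}
A rational-valued character $\delta$ of a $p$-group $U$ is an integer combination of $1_U$ and characters induced from linear characters of proper subgroups.
\end{lem}

\begin{proof}
Each nonlinear irreducible constituent of $\delta$ is such an induced character. Galois conjugate constituents have equal multiplicities, so it remains to consider the sum of the Galois conjugates of a linear character $\nu\neq1_U$. These are the faithful linear characters of the cyclic group $U/K$, where $K=\Ker(\nu)$. Their sum is $(1_K)^U-(1_M)^U$, where $M/K$ is the subgroup of order $p$ in $U/K$, and this has the required form.
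\end{proof}

We also need the factorization of primitive characters. Let $W$ be $p$-solvable and let $\gamma\in\Irr(W)$ be primitive. By \cite[Theorem~2.9]{I2018}, we have $\gamma=\alpha\beta$ with $\alpha$ $p$-special and $\beta$ $p'$-special. We use only the following properties of the two factors, where $Q$ is any Sylow $p$-subgroup of $W$.
\begin{enumerate}
\item[(a)] $\alpha_Q$ is irreducible and $\QQ(\alpha)=\QQ(\alpha_Q)$. Indeed, restriction maps the $p$-special characters of $W$ injectively into $\Irr(Q)$ \cite[Theorem~2.10]{I2018}, and Galois conjugates of $p$-special characters are $p$-special.
\item[(b)] $\beta(1)$ and $c(\beta)$ are prime to $p$, by the definition of a $p'$-special character and \cite[Corollary~2.13]{I2018}. In particular, $\beta$ is rational valued on $p$-elements.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:monomial}]
Choose a subgroup $W$ and a primitive $\gamma\in\Irr(W)$ with $\gamma^G=\chi$. By Mackey's formula, $\chi_P$ is a sum of characters $(\gamma_{W\cap P})^P$ arising from conjugates of the pair $(W,\gamma)$. All of these pairs are primitive and induce $\chi$, so it suffices to express $(\gamma_R)^P$ in the required form, where $R=W\cap P$.

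Factor $\gamma=\alpha\beta$ as above, and choose $Q\in\Syl_p(W)$ containing $R$. Write $\alpha_R$ as a sum of characters $\mu^R$, each $\mu$ being a linear character of some subgroup $U\subseteq R$. Then $(\gamma_R)^P$ is the sum of the corresponding characters $(\mu\beta_U)^P$. Fix one of them. Since $[\alpha_Q,\mu^Q]=[\alpha_R,\mu^R]>0$ and $\alpha_Q$ is irreducible, $\alpha_Q$ is a constituent of $\mu^Q$. Comparing degrees gives
\[
  |P:U|=|G:W|_p\,|Q:U|\geq|G:W|_p\,\alpha(1)=q.
\]
If equality holds, then $\alpha_Q=\mu^Q$, so $\alpha$ has values in $\QQ_{o(\mu)}$ by (a). In that case $\chi=(\alpha\beta)^G$ has values in $\QQ_{o(\mu)c(\beta)}$, and $c\mid o(\mu)$ by (b). Thus $\mu^P$ is a term of the kind allowed in the theorem.

Finally, apply Lemma~\ref{lem:rational} to $\beta_U$. It shows that $(\mu\beta_U)^P$ is an integer combination of $\mu^P$ and characters $(\mu_V\nu)^P$, where $\nu$ is a linear character of a proper subgroup $V$ of $U$. These terms are also allowed, because $|P:V|>|P:U|\geq q$.
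\end{proof}

\begin{thebibliography}{99}

\bibitem{Hung}
N.~N.~Hung, \emph{Problems on the conductor of finite group characters}, arXiv:2512.18042.

\bibitem{HNT}
N.~N.~Hung, G.~Navarro, and P.~H.~Tiep, \emph{Primes and the field of values of characters}, arXiv:2601.15987.

\bibitem{I1976}
I.~M.~Isaacs, \emph{Character Theory of Finite Groups}, Academic Press, New York, 1976.

\bibitem{I2018}
I.~M.~Isaacs, \emph{Characters of Solvable Groups}, Graduate Studies in Mathematics 189, American Mathematical Society, Providence, RI, 2018.

\bibitem{IN}
I.~M.~Isaacs and G.~Navarro, article of 2024, Theorem~A and Question~D, as quoted in \cite[Section~5]{Hung} and \cite[Section~1]{ZL}.

\bibitem{NT}
G.~Navarro and P.~H.~Tiep, \emph{The fields of values of characters of degree not divisible by $p$}, Forum Math. Pi \textbf{9} (2021), e2.

\bibitem{Ritter}
J.~Ritter, \emph{Ein Induktionssatz f\"ur rationale Charaktere von nilpotenten Gruppen}, J. Reine Angew. Math. \textbf{254} (1972), 133--151.

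\bibitem{RS}
D.~Rossi and B.~Sambale, \emph{Restrictions of characters in $p$-solvable groups}, J. Algebra \textbf{587} (2021), 130--141.

\bibitem{Segal}
G.~Segal, \emph{Permutation representations of finite $p$-groups}, Quart. J. Math. Oxford (2) \textbf{23} (1972), 375--381.

\bibitem{ZL}
Y.~Zhou and H.~Liu, \emph{On character conductors and Sylow $p$-subgroups}, arXiv:2611.17993.

\end{thebibliography}

\end{document}
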